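\documentclass[12pt,fleqn,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,lmodern,hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ideal}{\mathrm{Ideal}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\UCP}{\mathrm{UCP}}
\newcommand{\Fin}{\mathrm{Fin}}
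\newcommand{\UO}{\mathrm{UO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title[Sharp complexity bounds in quotient codings]
{Sharp complexity bounds in quotient codings\\ of Banach algebras and $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 46L05, 46H05; Secondary 46J10, 46L06, 46L80}
\keywords{Borel complexity, Wijsman topology, quasidiagonality, exactness,
uniformly open multiplication, purely infinite Banach algebra}

\begin{document}

\begin{abstract}
We determine the exact complexity of the analytic properties for which
Kania's work on quotient codings gives only upper bounds. For unital
$C^*$-algebras, quasidiagonality is $\Pi^0_2$-complete, one level below the
known bound, and exactness is $\Pi^0_3$-complete.

A unital complex Banach algebra has uniformly open multiplication if and
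only if it is isomorphic to $C(X)$ with $\dim X\le1$. This property is
complete for differences of $F_\sigma$ sets in the unital coding and
$\Sigma^0_3$-complete in the non-unital coding. Simplicity and pure
infiniteness of unital Banach algebras are $\Pi^1_1$-complete, and uniform
pure infiniteness is $\Sigma^0_3$-complete.

We also find the optimal measurability of $K$-theory, characterise joint
continuity of the tensor-ideal assignments, and show that absorption of
$\C^2$ is $\Sigma^1_1$-complete.
\end{abstract}

\maketitle

\section{Introduction}

Counting quantifiers in a definition gives an upper bound for the
complexity of a property. When no matching lower bound is known, either a
sufficiently rich family of examples is missing or the property has a
simpler description. Both situations occur for Banach algebras and
$C^*$-algebras.

We work in the framework of Kania~\cite{Kania}. A separable algebra is
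presented as a quotient $P/K$ of a fixed generator, and the kernels carry the
Wijsman topology. Theorem~B of that paper computes the exact Borel rank of
every class of $C^*$-algebras it lists except quasidiagonality, which is
shown to be $\Pi^0_3$. Its final section asks whether that bound is sharp.
It raises similar questions about uniformly open multiplication, pure
infiniteness, simplicity, tensor products and $K$-theory. We treat each of
these in turn.

\begin{theoremA}
In the quotient coding based on $A=C^*_{\max}(F_\infty)$, quasidiagonality
is $\Pi^0_2$-complete and exactness is $\Pi^0_3$-complete.
\end{theoremA}

The proof is in Section~\ref{sec:Cstar}. The rank drops because quantifiers
over unital completely positive (ucp) maps into a fixed matrix algebra
preserve continuity. This fact is a form of the levelwise continuity of
matrix ranges proved by Gerhold and Shalit~\cite{GS}. Both lower bounds come
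from one family, built from the representations of Haagerup and
Thorbj{\o}rnsen~\cite{HT}. Finite-dimensional quotients are dense in the MF
locus~\cite[Section~7]{Kania}, so the generic MF quotient is quasidiagonal.

Write $D_2(\Sigma^0_2)$ for the class of differences of two $F_\sigma$ sets.

\begin{theoremB}
A unital complex Banach algebra has uniformly open multiplication if and
only if it is isomorphic to $C(X)$ for a compact Hausdorff space $X$ of
covering dimension at most one. Uniformly open multiplication is
$D_2(\Sigma^0_2)$-complete in the coding of unital Banach algebras, and
$\Sigma^0_3$-complete in the coding of all Banach algebras.
\end{theoremB}

Thus the $\Sigma^0_3$ bound of~\cite{Kania} is optimal only in the absence
of a unit. Section~\ref{sec:UO} contains the proofs. Open multiplication was
studied systematically by Draga and Kania~\cite{DK}. Kania and
Ma\'slany~\cite{KM} characterised it among the algebras $C(X)$, which gives
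the sufficiency in the first assertion. The necessity is what we add, and
its first step is a quantitative version of a lemma of Flores~\cite{Flores}.
We also show that open multiplication alone forces a unital Banach algebra
to be commutative modulo its radical. Earlier obstructions of this kind
concern idempotents~\cite{KaniaIdem}, group algebras and
$C^*$-algebras~\cite{Flores}; we claim no novelty for those special cases.

\begin{theoremC}
In the coding of unital Banach algebras, pure infiniteness, simplicity,
primeness and semiprimeness are $\Pi^1_1$-complete. Uniform pure
infiniteness is $\Sigma^0_3$-complete.
\end{theoremC}

By contrast, simplicity of $C^*$-algebras is $G_\delta$~\cite{Kania}. Daws
and Horv\'ath~\cite{DH} showed that a purely infinite Banach algebra need not
be uniformly so. Our reduction, in Section~\ref{sec:PI}, assigns to each tree
a derivation of $\cO_\infty$ which is closable exactly when the tree is
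well-founded.

\begin{theoremD}
Let $A=C^*_{\max}(F_\infty)$.
\begin{enumerate}
\item The groups $K_0$ and $K_1$ of the quotients of any separable
$C^*$-algebra have $\Sigma^0_2$-measurable presentations with $\Delta^0_2$
membership coordinates. For quotients of $A$, no presentation has all
coordinates open or all coordinates closed.
\item For a separable unital $C^*$-algebra $D$, the minimal tensor-ideal
assignment is jointly continuous on $\Ideal(A)\times\Ideal(D)$ if and only if
$D$ is exact. The maximal one is jointly continuous if and only if $D$ is
nuclear.
\item Absorption of $\C^2$ is $\Sigma^1_1$-complete in $\Ideal(A)$.
\end{enumerate}
\end{theoremD}

These assertions are proved in Sections~\ref{sec:K}--\ref{sec:abs}. They
sharpen \cite[Theorem~D]{Kania}, which gives $\Sigma^0_3$-measurability of
$K_0$, continuity for a fixed nuclear factor, and an analytic bound for
absorption. Borel computability of $K$-theory is due to Farah, Toms and
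T\"ornquist~\cite{FTT}, and Shiner~\cite{Shiner} has recently proved
Borelness of several functors in a quotient parametrisation. Part~(ii) is an
ideal-space counterpart of the Kirchberg--Wassermann characterisations of
exactness and nuclearity by continuous bundles~\cite{KW}.

\section{Preliminaries and notation}

All algebras are complex, units have norm one, and $\N=\{1,2,\ldots\}$.
Infinite direct sums of algebras are $c_0$-sums, and a tilde denotes
unitisation. Standard facts about $C^*$-algebras are taken from~\cite{BO}.

\subsection{Ideal spaces}

For a separable Banach algebra $P$, let $\Ideal(P)$ be the set of its closed
ideals and put $\Phi(K,a)=\|a+K\|$. The Wijsman topology is generated by the
functions $\Phi(\cdot,a)$. It is Polish~\cite{Kania}, and $\Phi$ is jointly
continuous. We fix a countable dense $\Q(i)$-subalgebra $D^P$. For properties
involving a unit we discard the isolated point $K=P$. If $P$ is a
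$C^*$-algebra, then $K\mapsto\|x+M_d(K)\|$ is continuous for each
$x\in M_d(P)$ \cite[Lemma~2.7]{Kania}.

The generators are $A=C^*_{\max}(F_\infty)$ for unital $C^*$-algebras,
$P_1$ for unital Banach algebras, and $P_0$ for all Banach algebras. Here
$P_1$ and $P_0$ are the $\ell_1$-algebras of the free monoid and the free
semigroup on countably many letters.

A family $(B_z)$ is \emph{continuously coded} if there is a continuous map
$z\mapsto K_z$ such that the quotient by $K_z$ is isometrically isomorphic to
$B_z$. For unital $C^*$-algebras it suffices to choose generating sequences
of unitaries for which every $*$-polynomial has continuously varying norm.
For Banach algebras we use the following lemma.

\begin{lemma}\label{lem:code}
Let $E$ be a Banach algebra and let $b_n:\Lambda\to E$, $n\in\N$, be
continuous maps on a topological space. The closed subalgebras $B_z$
generated by $\{b_n(z):n\in\N\}$ are continuously coded in $\Ideal(P_0)$. The
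same holds in $\Ideal(P_1)$ for unital subalgebras of a unital $E$.
\end{lemma}

\begin{proof}
Enumerate as $(f_j)$ the non-commutative polynomials over $\Q(i)$, allowing a
constant term only in the unital case. Let $q_z$ be the contractive
homomorphism sending the $j$th letter to
$f_j(b(z))/\max\{1,\|f_j(b(z))\|\}$. These elements are dense in the unit
ball of $B_z$, so $q_z$ is a metric quotient map onto $B_z$. Hence
$\Phi(\ker q_z,a)=\|q_z(a)\|$. This is continuous in $z$ for finitely
supported $a$, and for all $a$ by uniform approximation.
\end{proof}

\subsection{Complete sets}

Completeness refers to continuous reductions from zero-dimensional Polish
spaces. The set $\Fin\subseteq2^\N$ of finitely supported sequences is
$\Sigma^0_2$-complete, and the well-founded trees on $\N$ form a
$\Pi^1_1$-complete set. For $\alpha\in2^{\N\times\N}$, let $\alpha_r$ be its
$r$th row and put $Z(\alpha)=\{r:\alpha_r=0\}$. The sets
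\[
 \{\alpha:Z(\alpha)=\varnothing\},\qquad
 \{\alpha:\alpha_r\in\Fin\text{ for all }r\},\qquad
 \{\alpha:Z(\alpha)\text{ is finite}\}
\]
are complete for $\Pi^0_2$, $\Pi^0_3$ and $\Sigma^0_3$, respectively; see
\cite[Sections~23.A and~27.A]{Kechris}.

Given separable closed subalgebras $B^0\subseteq B^1$ of $E$, take generators
of $B^0$ together with the elements $\alpha(r,s)y$, where $s\in\N$ and $y$
runs through a countable generating set of $B^1$. They depend continuously on
$\alpha$. They generate $B^0$ if $r\in Z(\alpha)$ and $B^1$ otherwise. We say
that \emph{row $r$ switches $B^0$ to $B^1$}.

\section{\texorpdfstring{$C^*$}{C*}-algebras: quasidiagonality and exactness}
\label{sec:Cstar}

\subsection{Quantifiers over completely positive maps}

Let $C$ be a separable unital $C^*$-algebra. The space $\UCP(C,M_d)$ is
compact and metrisable in the point-norm topology. For a proper ideal $K$,
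let $S_d(K)$ be the set of its members which vanish on $K$. The next lemma is
essentially due to Gerhold and Shalit~\cite{GS}; we include a proof in the
form needed here.

\begin{lemma}\label{lem:ucp}
The map $K\mapsto S_d(K)$ is continuous for the Vietoris topology.
Consequently, $K\mapsto\min_{\varphi\in S_d(K)}\theta(K,\varphi)$ is
continuous for every continuous real function $\theta$ on
$\Ideal(C)\times\UCP(C,M_d)$.
\end{lemma}

\begin{proof}
The relation $\varphi\in S_d(K)$ is closed, since it says that
$\|\varphi(a)\|\le\Phi(K,a)$ for all $a$. It remains to show that, if
$K_n\to K$ and $\varphi\in S_d(K)$, then along a subsequence $\varphi$ is a
limit of maps $\varphi_n\in S_d(K_n)$.

Let $\Sigma(K)$ be the set of states of $M_d(C)$ vanishing on $M_d(K)$. For
self-adjoint $h\in M_d(C)$,
\[
 \max_{s\in\Sigma(K)}s(h)=\bigl\|h+\|h\|1+M_d(K)\bigr\|-\|h\|,
\]
which is continuous in $K$. Pass to a subsequence along which $\Sigma(K_n)$
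converges in the hyperspace of the weak$^*$ compact state space. The limit is
compact and convex and has the same support function as $\Sigma(K)$. By the
Hahn--Banach theorem it equals $\Sigma(K)$.

The formula $s([a_{ij}])=d^{-1}\sum_{i,j}\varphi(a_{ij})_{ij}$ defines a
member of $\Sigma(K)$. Choose $s_n\in\Sigma(K_n)$ converging to $s$, and put
$\psi_n(a)=d\,[s_n(e_{ij}\otimes a)]_{i,j}$. These maps are completely
positive \cite[Section~1.5]{BO}, vanish on $K_n$, and converge pointwise to
$\varphi$. In particular $\psi_n(1)\to1$. For large $n$, take
$\varphi_n=\psi_n(1)^{-1/2}\psi_n(\cdot)\psi_n(1)^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:upper}
In $\Ideal(A)$, quasidiagonality is $\Pi^0_2$ and exactness is $\Pi^0_3$.
\end{proposition}

\begin{proof}
For non-empty finite $F\subseteq D^A$ put
\[
 \theta_F(K,\varphi)=\max_{x,y\in F}\max\bigl\{
 \|\varphi(xy)-\varphi(x)\varphi(y)\|,\ \Phi(K,x)-\|\varphi(x)\|\bigr\}.
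\]
By Voiculescu's characterisation~\cite{Voi}, the quasidiagonal locus is
\[
 \bigcap_{F}\bigcap_{m}\bigcup_{d}
 \Bigl\{K:\min_{\varphi\in S_d(K)}\theta_F(K,\varphi)<1/m\Bigr\}.
\]
The sets in braces are open by Lemma~\ref{lem:ucp}.

Let $(E_j)$ be increasing finite-dimensional subspaces with dense union in
$A$. Kirchberg's local characterisation of exactness
(see \cite[Chapter~17]{Pisier} and \cite[Section~3.9]{BO}) says that $A/K$ is
exact if and only if, for all $j,m$, there are $d$ and $\varphi\in S_d(K)$
with
\[
 \|x+M_k(K)\|\le(1+1/m)\|(\id_{M_k}\otimes\varphi)(x)\|
 \qquad(k\in\N,\ x\in M_k(E_j)).
\]
For fixed $j,m,d$ this is a closed condition on $(K,\varphi)$. Its projection
along the compact space $\UCP(A,M_d)$ is closed, which gives the second
bound.
\end{proof}

\subsection{Sharpness}

Let $\lambda$ be the left regular representation of $F_2$. Haagerup and
Thorbj{\o}rnsen~\cite{HT} constructed finite-dimensional unitary
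representations $\pi_n$ of $F_2$ such that
\begin{equation}\label{eq:HT}
 \|\pi_n(f)\|\longrightarrow\|\lambda(f)\|\qquad(f\in\C[F_2]).
\end{equation}
For $\beta\in2^\N$, let $C_\beta$ be the $C^*$-algebra generated by the
representation $\lambda\oplus\bigoplus_{\beta(n)=1}\pi_n$.

\begin{lemma}\label{lem:family}
The family $(C_\beta)$ is continuously coded. If $\beta\in\Fin$, then
$C_\beta$ is exact and not quasidiagonal. Otherwise it is quasidiagonal and
not exact.
\end{lemma}

\begin{proof}
The norm of $f\in\C[F_2]$ in $C_\beta$ is
$\max\{\|\lambda(f)\|,\sup_{\beta(n)=1}\|\pi_n(f)\|\}$. By~\eqref{eq:HT},
this is a uniform limit of locally constant functions of $\beta$, which
proves continuity. Let $q:C_\beta\to C_r^*(F_2)$ be the quotient map onto the
first summand.

Suppose $\beta\in\Fin$. Then $C_\beta\subseteq C_r^*(F_2)\oplus F$ with $F$
finite-dimensional, so $C_\beta$ is exact. The kernel of $C_\beta\to F$ is
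non-zero, and $q$ maps it injectively onto an ideal of the simple algebra
$C_r^*(F_2)$. Thus $C_\beta$ contains a copy of $C_r^*(F_2)$, which is not
quasidiagonal by Rosenberg's theorem \cite[Chapter~7]{BO}.

Suppose $\beta\notin\Fin$, and let $n\to\infty$ along its support. Then
$\|\pi_n(c)\|\to\|q(c)\|$ for all $c\in C_\beta$. Hence these $\pi_n$
separate points, so $C_\beta$ is residually finite-dimensional and therefore
quasidiagonal. For non-exactness we follow Wassermann's
argument~\cite{Was}. Quotient maps of an exact algebra have ucp sections on
finite-dimensional operator systems \cite[Chapter~9]{BO}. Suppose that
$\sigma$ is such a section of $q$ on the span of $1$ and $\lambda(S)$, where
$S$ consists of the two free generators and their inverses. Then
$\|\pi_n(\sigma(\lambda(g)))-\pi_n(g)\|\to0$ for $g\in S$, and so
\[
 4=\Bigl\|\sum_{g\in S}\pi_n(g)\otimes\overline{\pi_n(g)}\Bigr\|
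 \le\Bigl\|\sum_{g\in S}\lambda(g)\otimes\overline{\pi_n(g)}\Bigr\|+o(1)
 =2\sqrt3+o(1),
\]
by Fell absorption and Kesten's formula. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem A]
The upper bounds are Proposition~\ref{prop:upper}. Lemma~\ref{lem:family}
reduces $2^\N\setminus\Fin$ to quasidiagonality.

For $\alpha\in2^{\N\times\N}$ put $B_\alpha=(\bigoplus_rC_{\alpha_r})^\sim$.
Let $p_r$ be the unit of the $r$th summand. Then $B_\alpha$ is generated by
the unitaries $1-2p_r$ and $1-p_r+u$, where $u$ is one of the two canonical
generators of that summand. The norm of a $*$-polynomial in these unitaries
is a maximum of finitely many continuous functions of $\alpha$. Finally,
$B_\alpha$ is exact if and only if all its summands are, that is, if and only
if every row of $\alpha$ lies in $\Fin$.
\end{proof}

\section{Banach algebras: uniformly open multiplication}\label{sec:UO}

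For $0<\delta\le1$, call a Banach algebra $B$ \emph{$\delta$-open} if,
whenever $a,b,z\in B$ and $\|z\|\le\delta\eps^2$ with $\eps>0$, there are
$a',b'\in B$ with
\[
 \|a'-a\|\le\eps,\qquad\|b'-b\|\le\eps,\qquad a'b'=ab+z.
\]
By homogeneity, multiplication is uniformly open exactly when $B$ is
$\delta$-open for some $\delta$. Uniform openness is preserved by
Banach-algebra isomorphisms.

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
The following are equivalent for a unital Banach algebra $B$.
\begin{enumerate}
\item Multiplication in $B$ is uniformly open.
\item There are constants $M$ and $L$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|x\|^2\le M\|x^2\|$ for all $x\in B$;
\item for all $x\in B$ and $\eps>0$ there is an invertible $u\in B$ with
$\|u-x\|\le\eps$ and $\|u^{-1}\|\le L/\eps$.
\end{enumerate}
\item $B$ is isomorphic to $C(X)$ for a compact Hausdorff space $X$ with
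$\dim X\le1$.
\end{enumerate}
Moreover, \textup{(a)} alone implies that $B$ is commutative and that its
Gelfand transform satisfies $\|x\|\le M\|\widehat x\|_\infty$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $B$ be $\delta$-open. Apply the definition with
$a=x$, $b=0$ and $z=\delta\eps^21$. We obtain $u$ within $\eps$ of $x$ having
a right inverse of norm at most $1/(\delta\eps)$. In particular,
right-invertible elements are dense. If $uv=1$, choose a right-invertible
$v'$ with $\|uv'-1\|<1$. Then $v'$ is also left-invertible, so $v'$ and $u$
are invertible. Thus $B$ is Dedekind finite, and (b) holds with
$L=1/\delta$.

Flores~\cite{Flores} observed that in a Dedekind finite algebra with open
multiplication, $ab=0$ implies $ba=0$. His argument gives
\begin{equation}\label{eq:reverse}
 \|ab\|<\delta\eps^2\quad\Longrightarrow\quad
 \|ba\|\le\eps(\|a\|+\|b\|+\eps).
\end{equation}
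Indeed, for every small scalar $c\ne0$ there are $a',b'$ within $\eps$ of
$a,b$ with $a'b'=c1$. Then $b'a'=c1$, and we let $c\to0$.

Now let $\|x\|=1$ and $\eps=\delta/6$. Take $u$ as in (b) and put
$p=xu^{-1}=1+(x-u)u^{-1}$. Then $\|p\|\le2/\delta$. Since $px=x+p(x-u)$, we
have $\|px\|\ge2/3$. If $\|x^2\|<\delta^2\eps^3$, then
$\|xp\|=\|x^2u^{-1}\|<\delta\eps^2$, and \eqref{eq:reverse} gives
\[
 \|px\|\le\eps(1+2/\delta+\eps)\le\tfrac16+\tfrac13+\tfrac1{36}<\tfrac23.
\]
This contradiction proves (a) with $M=216/\delta^5$.

\smallskip
(ii)$\Rightarrow$(iii). Iterating (a) gives $\|x\|\le Mr(x)$, where $r$ is
the spectral radius. Hence the entire function
$\zeta\mapsto e^{\zeta y}xe^{-\zeta y}$ is bounded, and therefore constant.
Thus $B$ is commutative; this step is the classical argument of Hirschfeld
and \.Zelazko~\cite{HZ}. The last assertion of the theorem follows, and the
Gelfand transform is an isomorphism onto a closed subalgebra $\widehat B$ of
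$C(X)$, where $X$ is the character space.

We show that $\widehat B$ is self-adjoint. Let $\mu$ be a complex Radon
measure on $X$ annihilating $\widehat B$, let $x\in B$, and write
$f=\widehat x$. By Fubini's theorem,
\[
 \int_X|f-\zeta|^{-1}\,d|\mu|<\infty
\]
for almost every $\zeta\in\C$ with respect to area. Fix such a $\zeta$.
Choose invertible $u_n$ with $\|u_n-(x-\zeta)\|\le1/n$ and
$\|u_n^{-1}\|\le Ln$. Then $\|(x-\zeta)u_n^{-1}\|\le1+L$. Outside the
$|\mu|$-null set $\{f=\zeta\}$ we therefore have
\[
 \frac1{|\widehat u_n|}\le\frac{1+L}{|f-\zeta|},
 \qquad \frac1{\widehat u_n}\longrightarrow\frac1{f-\zeta}.
\]
Since $1/\widehat u_n\in\widehat B$, dominated convergence gives
$\int(f-\zeta)^{-1}d\mu=0$. Thus the Cauchy transform of the image measure
$f_*\mu$ vanishes almost everywhere. A compactly supported measure with this
property is zero \cite[Section~II.8]{Gamelin}. In particular,
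$\int\overline f\,d\mu=0$.

The Hahn--Banach theorem gives $\overline f\in\widehat B$, so
$\widehat B=C(X)$ by the Stone--Weierstrass theorem. By (b), the invertible
functions are dense in $C(X)$, which is equivalent to
$\dim X\le1$~\cite{Rieffel}.

\smallskip
(iii)$\Rightarrow$(i). Kania and Ma\'slany~\cite{KM} proved that $C(X)$ has
uniformly open multiplication whenever $X$ is compact Hausdorff and
$\dim X\le1$.
\end{proof}

For example, $\ell_1(G)$ has uniformly open convolution exactly when the
group $G$ is finite and abelian, since every infinite-dimensional $C(X)$
contains $c_0$. Part of the theorem survives without uniformity.

\begin{proposition}\label{prop:open}
If a unital Banach algebra $B$ has open multiplication, then
$aB+B(1-a)=B$ for every $a\in B$, and $B$ is commutative modulo its Jacobson
radical.
\end{proposition}

\begin{proof}
Put $b=1-a$. By openness at $(a,b)$, there is $0<t\le1/6$ such that, whenever
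$\|w\|\le1$, we can solve $a'b'=b(a+tw)$ with $a',b'$ within $1/6$ of $a,b$.
The elements $g=a'+b$ and $k=a+tw+b'$ lie within $1/3$ of $1$ and satisfy
$gb'=bk$. Hence $b(a+tw)k^{-1}=a'g^{-1}b$. As $b(a+tw)=tw+a(b-tw)$, we get
\[
 twk^{-1}=a(tw-b)k^{-1}+a'g^{-1}b.
\]
Since $\|wk^{-1}-w\|\le1/2$, every $w$ in the unit ball lies within $1/2$ of
the image of a fixed bounded set under $(y,z)\mapsto ay+zb$. By successive
approximation this map is onto.

Suppose that $\pi$ is an algebraically irreducible representation of $B$ by
bounded operators on a Banach space $V$ with $\dim V\ge2$. Jacobson's density
theorem gives $x\in B$ such that $\pi(x)$ has two distinct eigenvalues. Given
$\zeta\in\C$, choose an eigenvalue $\eta\ne\zeta$ with eigenvector $\xi$, and
put $a=(x-\zeta)/(\eta-\zeta)$. Then $\pi(1-a)\xi=0$, so
$V=\pi(B)\xi=\pi(a)V$. Thus $\pi(x)-\zeta$ is onto for every $\zeta$. This
fails at boundary points of the spectrum of $\pi(x)$. Hence all irreducible
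representations are one-dimensional.
\end{proof}

\subsection{Exact complexity}

The next two theorems complete the proof of Theorem~B.

\begin{theorem}
The set $\UO$ of $K\in\Ideal(P_1)$ for which $P_1/K$ has uniformly open
multiplication is $D_2(\Sigma^0_2)$-complete.
\end{theorem}

\begin{proof}
For $M\in\N$, let $F_M$ be the closed set of $K$ such that
$\Phi(K,x)^2\le M\Phi(K,x^2)$ for all $x$. Let $G_M$ be the $G_\delta$ set of
$K$ such that for every $x\in D^{P_1}$ there are $u,v\in D^{P_1}$ with
\[
 \Phi(K,u-x)<2M,\qquad\Phi(K,v)<2M,\qquad\Phi(K,uv-1)<1/2.
\]
We claim that $\UO\cap F_M=G_M\cap F_M$. Let $K\in F_M$ and $B=P_1/K$, so
that $B$ is commutative and $\|x\|\le M\|\widehat x\|_\infty$.

If $K\in\UO$, then $\widehat B=C(X)$ has dense invertibles. Given $x\in B$,
choose an invertible $g\in C(X)$ with $\|g-\widehat x\|_\infty<1$ and define
$u$ by $\widehat u=g+g/|g|$. Then $\|u-x\|<2M$ and $\|u^{-1}\|\le M$. By
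density, $K\in G_M$. Conversely, if $K\in G_M$, every element of $B$ lies
within $3M$ of an invertible element whose inverse has norm at most $4M$.
Rescaling gives condition (b) of Theorem~\ref{thm:structure} with $L=12M^2$,
so $K\in\UO$. This proves the claim.

Since $\UO\subseteq\bigcup_MF_M$, it follows that
\[
 \UO=\Bigl(\bigcup_MF_M\Bigr)\setminus\bigcup_M(F_M\setminus G_M),
\]
a difference of two $F_\sigma$ sets.

For hardness, work in the $\ell_\infty$-sum of $\ell_1^\sim$ and
$(\bigoplus_rC(2^\N))^\sim$, where $\ell_1$ has pointwise multiplication.
Embed $C([0,1]^2)$ in $C(2^\N)$ by a continuous surjection
$2^\N\to[0,1]^2$. Given $\beta\in2^\N$ and $\alpha\in2^{\N\times\N}$, take
the generators $(1,0)$ and $(\beta(n)e_n,0)$, and let row $r$ of $\alpha$
switch $C([0,1]^2)$ to $C(2^\N)$ in the $r$th summand. By
Lemma~\ref{lem:code} we obtain a continuously coded family
\[
 \ell_1(\supp\beta)^\sim\oplus C(Y_\alpha).
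\]
The compact space $Y_\alpha$ is zero-dimensional if $Z(\alpha)=\varnothing$,
and contains a square otherwise. If $\beta\notin\Fin$, the first summand has
idempotents of unbounded norm, so (a) fails. By
Theorem~\ref{thm:structure}, multiplication is uniformly open exactly when
$\beta\in\Fin$ and $Z(\alpha)=\varnothing$. The product of a
$\Sigma^0_2$-complete set and a $\Pi^0_2$-complete set is
$D_2(\Sigma^0_2)$-hard.
\end{proof}

\begin{theorem}
Uniformly open multiplication is $\Sigma^0_3$-complete in $\Ideal(P_0)$.
\end{theorem}

\begin{proof}
The upper bound is \cite[Proposition~6.7]{Kania}. We first check that the
algebra $\cK$ of compact operators on $\ell_2$ has uniformly open
multiplication. Given $a,b,z\in\cK$, write $z=z_1z_2$ with $z_i\in\cK$ and
$\|z_i\|=\|z\|^{1/2}$. If $s$ is the unilateral shift, then
\[
 (a+z_1s^{*n})(b+s^nz_2)\longrightarrow ab+z.
\]
Thus multiplication is uniformly almost open. By Schauder's lemma
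\cite[Lemma~2.1]{DK}, a continuous uniformly almost open map on a complete
metric space is uniformly open.

Let $e_r\in\cK$ be a rank-one idempotent of norm $r$. The algebra $\C e_r$ is
isomorphic to $\C$, so it is $\delta$-open for some $\delta$. Products of two
elements of its unit ball have norm at most $1/r$. Taking $a=b=0$ therefore
shows that any such $\delta$ is at most $1/r$.

A $c_0$-sum is $\delta$-open if and only if every summand is. For
sufficiency, solve coordinatewise with $\eps_r=(\|z_r\|/\delta)^{1/2}$, which
tends to zero. In $\bigoplus_r\cK$, let row $r$ of $\alpha$ switch $\C e_r$
to $\cK$. The resulting algebra has uniformly open multiplication exactly
when $Z(\alpha)$ is finite.
\end{proof}

\section{Banach algebras: simplicity and pure infiniteness}\label{sec:PI}

A unital Banach algebra $B\not\cong\C$ is \emph{purely infinite} if for every
non-zero $a\in B$ there are $b,c\in B$ with $bac=1$. It is \emph{uniformly
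purely infinite} if $\|b\|\|c\|$ can be bounded uniformly over $\|a\|=1$.
Both properties are isomorphic invariants. Unital purely infinite simple
$C^*$-algebras, such as $\cO_\infty$ and $\cO_2\otimes M_{2^\infty}$, have
both; see \cite{Cuntz77,Cuntz81,DH}.

\subsection{Derivations indexed by trees}

\begin{theorem}\label{thm:tree}
There is a continuously coded family $(B_T)$ of unital Banach algebras,
indexed by trees on $\N$, such that $B_T$ is purely infinite if $T$ is
well-founded, and has a non-zero closed ideal of square zero otherwise.
\end{theorem}

\begin{proof}
Let $\mathcal S=\N^{<\N}$, and let $H$ be the full Fock space over
$\ell_2(\mathcal S)$. For $t\in\mathcal S$, let $l_t$ and $r_t$ be the left
and right creation operators, and let $\omega$ be the projection onto the
vacuum vector. The $l_t$ are isometries with orthogonal ranges, so the
$*$-algebra $\mathcal A$ they generate is dense in a copy of $\cO_\infty$.
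The bounded derivations $\delta_t(x)=r_t^*x-xr_t^*$ from $\cO_\infty$ to
$\mathcal B(H)$ satisfy
\[
 \delta_t(l_t)=\omega,\qquad\delta_t(l_s)=0\quad(s\ne t),\qquad
 \delta_t(l_s^*)=0\quad(s\in\mathcal S).
\]
Hence each $x\in\mathcal A$ is annihilated by all but finitely many
$\delta_t$.

The space $\mathcal M=\ell_1(\mathcal S,\mathcal B(H))$ is a Banach
$\cO_\infty$-bimodule under the coordinatewise actions. Let
$E=\cO_\infty\oplus\mathcal M$ be the unital Banach algebra with
\[
 (x,m)(x',m')=(xx',xm'+mx'),\qquad\|(x,m)\|=\|x\|+\|m\|.
\]
For a tree $T$, define a derivation $\partial_T:\mathcal A\to\mathcal M$ by
\[
 (\partial_Tx)(s)=\sum_{t\in T,\ t\supseteq s}2^{|t|-|s|}\delta_t(x).
\]
The sums are finite and $\partial_Tx$ is finitely supported. Let $B_T$ be the
closure in $E$ of the graph of $\partial_T$. It is generated by the elements
$(l_t,\partial_Tl_t)$ and $(l_t^*,0)$. Each of these depends only on whether
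$t\in T$, so Lemma~\ref{lem:code} applies. The set
$N_T=B_T\cap(0\oplus\mathcal M)$ is a closed ideal of square zero.

Suppose that $T$ has an infinite branch, with initial segments $t_j$ of
length $j\ge0$. The element $2^{-n}\partial_Tl_{t_n}$ has value
$2^{-j}\omega$ at $t_j$ for $j\le n$ and vanishes elsewhere. Therefore
$2^{-n}(l_{t_n},\partial_Tl_{t_n})$ converges to a non-zero element of $N_T$.

Now suppose that $T$ is well-founded. Every $(x,m)$ in the graph satisfies
\[
 m(s)=0\quad(s\notin T),\qquad
 m(s)=\delta_s(x)+2\sum_{k\in\N}m(s^\frown k)\quad(s\in T).
\]
These conditions are closed in $E$, so they hold on $B_T$. If $(0,m)\in B_T$
and $m(s)\ne0$, then $s\in T$ and $m(s^\frown k)\ne0$ for some $k$. Iteration
would produce an infinite branch. Thus $N_T=0$.

Let $a=(x,m)\in B_T$ be non-zero, so that $x\ne0$. As $\cO_\infty$ is purely
infinite, there are $y,z\in\mathcal A$ with $\|1-yxz\|<1$. Put
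$b=(y,\partial_Ty)$ and $c=(z,\partial_Tz)$, and write $1-bac=(x',m')$. The
usual estimate for differential norms (compare~\cite{BC}) gives
\[
 \|(1-bac)^n\|\le\|x'\|^n+n\|x'\|^{n-1}\|m'\|.
\]
The right-hand side is summable, so $bac$ is invertible in $B_T$. Hence $B_T$
is purely infinite.
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem C]
Each of the properties purely infinite, simple, prime and semiprime implies
the next, and a semiprime algebra has no non-zero ideal of square zero. By
Theorem~\ref{thm:tree}, all four are $\Pi^1_1$-hard.

Pure infiniteness is coanalytic by \cite[Proposition~6.10]{Kania}. The
quotient $P_1/K$ is not simple exactly when some $a\in P_1$ satisfies
$\Phi(K,a)>0$ and $\Phi(K,1-\sum_iu_iav_i)\ge1$ for all finite tuples
$(u_i),(v_i)$ from $D^{P_1}$. It is not prime exactly when some
$a,b\in P_1\setminus K$ satisfy $\Phi(K,aub)=0$ for all $u\in D^{P_1}$.
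Failure of semiprimeness is the same condition with $a=b$. These are
projections of Borel sets, which proves the upper bounds.

Uniform pure infiniteness is $\Sigma^0_3$ by \cite[Proposition~6.9]{Kania}.
For hardness put $s_r=\diag(r,1)\in M_2$ and
\[
 R_r=\{\diag(x,s_rxs_r^{-1}):x\in M_2\}\subseteq M_4.
\]
Inside $\cO_2\otimes\bigotimes_{r\in\N}M_4$, take generators of $\cO_2$ and
let row $r$ of $\alpha$ switch $R_r$ to $M_4$ in the $r$th factor. Denote the
resulting closed subalgebra by $B_\alpha$.

If $Z(\alpha)$ is finite, then $\bigotimes_{r\in Z(\alpha)}\diag(1_2,s_r)$
implements a similarity between $B_\alpha$ and a copy of
$\cO_2\otimes M_{2^\infty}$. Thus $B_\alpha$ is uniformly purely infinite.

For any $r\in Z(\alpha)$, the projection $p=\diag(1_2,0)$ in the $r$th factor
commutes with $B_\alpha$. The element $a=\diag(r^{-1}e_{12},e_{12})\in R_r$
has norm one, and $\|pa\|=1/r$. If $bac=1$ with $b,c\in B_\alpha$, then
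$p=b(pa)c$, so $\|b\|\|c\|\ge r$. Hence $B_\alpha$ is not uniformly purely
infinite when $Z(\alpha)$ is infinite.
\end{proof}

\section{Optimal assignment of \texorpdfstring{$K$}{K}-theory}\label{sec:K}

Let $C$ be a separable $C^*$-algebra, not necessarily unital. A
\emph{presentation} of $K_j$ is a map
$\kappa:\Ideal(C)\to\Sub(\Z^{(\N)})$ with
$\Z^{(\N)}/\kappa(I)\cong K_j(C/I)$. Its \emph{coordinates} are the sets
$\{I:z\in\kappa(I)\}$ for $z\in\Z^{(\N)}$. The space of subgroups carries the
product topology, and $(e_n)$ is the standard basis.

\begin{theorem}
For $j=0,1$ there is a presentation of $K_j$ whose coordinates are finite
Boolean combinations of open sets. It is therefore $\Sigma^0_2$-measurable.
\end{theorem}

\begin{proof}
The suspension map $I\mapsto C_0(\R)\otimes I$ is continuous
\cite[Theorem~9.3]{Kania}, so by Bott periodicity it suffices to treat $K_1$.

Call $x\in M_d(C)$ \emph{$I$-regular} if $1+x$ is invertible modulo $M_d(I)$,
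where a unit has been adjoined to $C$. Equivalently, for some $y\in M_d(C)$,
both $x+y+xy$ and $x+y+yx$ have norm less than one modulo $M_d(I)$. This is
an open condition on $(I,x)$. Let $(x_n)$ enumerate a countable dense subset
of $\bigsqcup_dM_d(C)$, and let $U_n$ be the open set of $I$ for which $x_n$
is $I$-regular. Send $e_n$ to $[1+x_n]\in K_1(C/I)$ if $I\in U_n$, and to
zero otherwise. This defines a surjective homomorphism. Let $\kappa(I)$ be
its kernel.

For $z\in\Z^{(\N)}$ and $F\subseteq\supp z$, let $W_F$ consist of those
$I\in\bigcap_{n\in F}U_n$ for which $\sum_{n\in F}z_n[1+x_n]=0$. Form the
block sums $x_+$ and $x_-$ of the $x_n$, $n\in F$, with multiplicities
$|z_n|$, according to the sign of $z_n$. If $I\in W_F$, then, after padding
with zeros, the images of $1+x_+$ and $1+x_-$ are joined by a polygonal path
of invertibles in $1+M_d(C/I)$. Lifting its vertices gives a path of
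$I$-regular elements from $x_+$ to $x_-$. By compactness, this path remains
regular for all ideals near $I$. Thus $W_F$ is open, and
\[
 \{I:z\in\kappa(I)\}=\bigcup_{F\subseteq\supp z}
 \Bigl(W_F\setminus\bigcup_{n\in\supp z\setminus F}U_n\Bigr).\qedhere
\]
\end{proof}

\begin{proposition}
For $j=0,1$, no presentation of $K_j$ on $\Ideal(A)$ has all coordinates
closed, and none has all coordinates open. In particular, none is continuous.
\end{proposition}

\begin{proof}
We use a relative version of the deformation in \cite[Section~7]{Kania}. Let
$B_0\subseteq B_1$ be a unital inclusion of separable $C^*$-algebras. Take
unitaries generating $B_0$ together with the unitaries $\exp(\mathrm ith_n)$,
where $(h_n)$ are self-adjoint contractions generating $B_1$. This gives a
continuous path $(I_t)_{t\in[0,1]}$ with $A/I_0\cong B_0$ and
$A/I_t\cong B_1$ for $t>0$. Recall that $K_0(\cO_n)\cong\Z/(n-1)\Z$ and
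$K_1(\cO_n)=0$~\cite{Cuntz81}.

If all coordinates were closed, then $\{I:K_j(A/I)=0\}$ would be closed. The
path for $C(\mathbb T)\subseteq\cO_2$ shows that it is not.

Suppose that all coordinates of $\kappa$ are open. For $j=0$ use
$\cO_2\subseteq M_2(\cO_3)$; such a unital inclusion exists because the unit
of $M_2(\cO_3)$ has class zero. For $j=1$ use
$\C\subseteq(C_0(\R)\otimes\cO_3)^\sim$. In both cases $K_j(A/I_t)$ is zero
for $t=0$ and has order two for $t>0$. The sets
$Z_n=\{t:e_n\notin\kappa(I_t)\}$ are closed and have union $(0,1]$. Since the
groups have order at most two,
\[
 Z_n\setminus Z_m=Z_n\cap\{t:e_n-e_m\notin\kappa(I_t)\}
\]
is closed as well. Hence $\{0\}$ and the sets
$Z_n\setminus\bigcup_{m<n}Z_m$ partition $[0,1]$ into countably many closed
sets, at least two of them non-empty. By Sierpi\'nski's theorem, no continuum
has such a partition.
\end{proof}

\section{Tensor products}

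Let $D$ be a separable unital $C^*$-algebra and let
$\bullet\in\{\min,\max\}$. Write $\mathcal J_\bullet(I,J)$ for the closure of
$I\odot D+A\odot J$ in $A\otimes_\bullet D$.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item $\mathcal J_\bullet$ is continuous on $\Ideal(A)\times\Ideal(D)$.
\item $I\mapsto\mathcal J_\bullet(I,0)$ is continuous on $\Ideal(A)$.
\item $D$ is exact if $\bullet=\min$, and nuclear if $\bullet=\max$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i). For nuclear $D$ the two tensor products agree, so we
may take $\bullet=\min$. Since $D$ is exact, and hence locally reflexive
\cite[Chapter~9]{BO}, the quotient by $\mathcal J_{\min}(I,J)$ is
$(A/I)\otimes_{\min}(D/J)$. Fix $z\in A\odot D$. Its norm in this quotient is
upper semicontinuous in $(I,J)$ by \cite[Proposition~9.1]{Kania}. On the
clopen set where both ideals are proper, it equals
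\[
 \sup_{d,e}\ \max\{\|(\varphi\otimes\psi)(z)\|:
 \varphi\in S_d(I),\ \psi\in S_e(J)\},
\]
and elsewhere it is zero. By Lemma~\ref{lem:ucp} it is also lower
semicontinuous. Density of $A\odot D$ gives (i), and (i) clearly implies
(ii).

(ii)$\Rightarrow$(iii). For an ideal $J$ of a $C^*$-algebra $E$, put
$Q(E,J)=(E\otimes_\bullet D)/\overline{J\odot D}$. This is a
$C^*$-completion of $(E/J)\odot D$. We show that its norm is always the
minimal one.

First suppose that $A/L$ is quasidiagonal. Choose asymptotically
multiplicative maps $\varphi_n\in S_{d_n}(L)$ with
$\|\varphi_n(a)\|\to\Phi(L,a)$. Replacing the images of the free generators
by nearest unitaries gives representations $\rho_n:A\to M_{d_n}$ with
$\|\rho_n(a)-\varphi_n(a)\|\to0$ for all $a$. Thus $\ker\rho_n\to L$. Each
$\rho_n(A)\odot D$ has a unique $C^*$-norm. For $z\in A\odot D$, condition
(ii) therefore gives
\[
 \|z\|_{Q(A,L)}=\lim_n\|(\rho_n\otimes\id)(z)\|
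 =\lim_n\|(\varphi_n\otimes\id)(z)\|\le\|z\|_{(A/L)\otimes_{\min}D}.
\]
Hence $Q(A,L)=(A/L)\otimes_{\min}D$.

Now let $E$ be separable and unital, and let $C=E/J\ne0$. The unitised cone
$B=\{f\in C([0,1],C):f(0)\in\C1\}$ is quasidiagonal~\cite{Voi}. Write
$B=A/L$. If $f\in B$ is unitary, then $f(1)$ is homotopic to $1$ and so lifts
to a unitary of $E$. Thus evaluation at $1$ lifts to a $*$-homomorphism
$A\to E$ carrying $L$ into $J$. This induces a $*$-homomorphism
\[
 B\otimes_{\min}D=Q(A,L)\longrightarrow Q(E,J).
\]
Evaluation at $1$ has the ucp section $\sigma(c)(t)=tc+(1-t)\tau(c)1$, where
$\tau$ is a state of $C$. Composing with $\sigma\otimes\id$ gives a
contraction $C\otimes_{\min}D\to Q(E,J)$ which is the identity on $C\odot D$.
Therefore $Q(E,J)=C\otimes_{\min}D$.

Unitisation and passage to separable subalgebras extend this equality to
every $E$. For $\bullet=\min$ it says that $D$ is exact. For $\bullet=\max$
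and $J=0$ it says that $D$ is nuclear.
\end{proof}

\section{\texorpdfstring{$D$}{D}-absorption}\label{sec:abs}

\begin{theorem}
The set $\{K\in\Ideal(A):A/K\cong(A/K)\otimes\C^2\}$ is
$\Sigma^1_1$-complete.
\end{theorem}

\begin{proof}
The set is analytic by \cite[Theorem~10.2]{Kania}. Let $Q$ be the Hilbert
cube. Homeomorphism of subcontinua of $Q$ is complete among orbit equivalence
relations~\cite{CG}. In particular, isomorphism of countable graphs, a
complete analytic set~\cite{FS}, is Borel reducible to it. Borel and
continuous reductions give the same notion of
$\Sigma^1_1$-completeness~\cite{Kechris97}. Hence the pairs $(X,Y)$ of
homeomorphic subcontinua of $Q$ form a $\Sigma^1_1$-complete set.

Let $W=2^{<\N}\cup2^\N$ be the end compactification of the discrete binary
tree. Removing the root shows that $W\cong W\sqcup W\sqcup\{*\}$. Shifting
along a convergent sequence of isolated points shows that
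$W\cong W\sqcup\{*\}$. Therefore $W\cong W\sqcup W$. The compact set
\[
 V_{X,Y}=(X\times W)\sqcup Y\subseteq(Q\times W)\sqcup Q
\]
depends continuously on $(X,Y)$, so the algebras $C(V_{X,Y})$ are
continuously coded by restriction.

If $X\cong Y$, then $V_{X,Y}\cong X\times W\cong V_{X,Y}\sqcup V_{X,Y}$.
Otherwise $V_{X,Y}$ has exactly one component homeomorphic to $Y$, whereas
$V_{X,Y}\sqcup V_{X,Y}$ has two. Thus $C(V_{X,Y})$ absorbs $\C^2$ exactly
when $X\cong Y$.
\end{proof}

\section{Further questions}

Theorem~\ref{thm:tree} shows that semisimplicity of unital Banach algebras is
$\Pi^1_1$-hard. Its definition gives only a $\Pi^1_2$ upper bound, and we have
not determined its exact complexity.

We have also not determined the complexity of open multiplication without
uniformity. In view of Proposition~\ref{prop:open}, it is natural to ask
whether every unital complex Banach algebra with open multiplication is
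commutative.

\begin{thebibliography}{99}

\bibitem{BC} B.~Blackadar and J.~Cuntz, \emph{Differential Banach algebra
norms and smooth subalgebras of $C^*$-algebras}, J. Operator Theory
\textbf{26} (1991), 255--282.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CG} C.~Chang and S.~Gao, \emph{The complexity of the classification
problem of continua}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1329--1342.

\bibitem{Cuntz77} J.~Cuntz, \emph{Simple $C^*$-algebras generated by
isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{Cuntz81} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras},
Ann. of Math. \textbf{113} (1981), 181--197.

\bibitem{DH} M.~Daws and B.~Horv\'ath, \emph{A purely infinite Cuntz-like
Banach $*$-algebra with no purely infinite ultrapowers}, arXiv:2104.14989.

\bibitem{DK} S.~Draga and T.~Kania, \emph{When is multiplication in a Banach
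algebra open?}, Linear Algebra Appl. \textbf{538} (2018), 149--165.

\bibitem{FTT} I.~Farah, A.~S. Toms and A.~T\"ornquist, \emph{The descriptive
set theory of $C^*$-algebra invariants}, arXiv:1112.3576.

\bibitem{Flores} F.~I. Flores, \emph{Open multiplication in group algebras
and $C^*$-algebras}, arXiv:2610.38722. The lemma used here is quoted from the
version entitled \emph{The convolution product is generally not an open map}.

\bibitem{FS} H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory
for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989),
894--914.

\bibitem{Gamelin} T.~W. Gamelin, \emph{Uniform algebras}, Prentice-Hall,
1969.

\bibitem{GS} M.~Gerhold and O.~Shalit, \emph{On the matrix range of random
matrices}, arXiv:1911.12102.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of
random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group},
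Ann. of Math. \textbf{162} (2005), 711--775.

\bibitem{HZ} R.~A. Hirschfeld and W.~\.Zelazko, \emph{On spectral norm Banach
algebras}, Bull. Acad. Polon. Sci. \textbf{16} (1968), 195--199.

\bibitem{Kania} T.~Kania, \emph{Quotient codings and the descriptive
complexity of algebraic and analytic structures}, arXiv:2604.15843.

\bibitem{KaniaIdem} T.~Kania, \emph{Open multiplication in Banach algebras
requires central idempotents}, as cited in~\cite{Flores}.

\bibitem{KM} T.~Kania and N.~Ma\'slany, \emph{Differential embeddings into
algebras of topological stable rank~$1$}, arXiv:2301.02320.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem{Kechris97} A.~S. Kechris, \emph{On the concept of
$\Pi^1_1$-completeness}, Proc. Amer. Math. Soc. \textbf{125} (1997),
1811--1814.

\bibitem{KW} E.~Kirchberg and S.~Wassermann, \emph{Operations on continuous
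bundles of $C^*$-algebras}, Math. Ann. \textbf{303} (1995), 677--697.

\bibitem{Pisier} G.~Pisier, \emph{Introduction to operator space theory},
Cambridge Univ. Press, 2003.

\bibitem{Rieffel} M.~A. Rieffel, \emph{Dimension and stable rank in the
$K$-theory of $C^*$-algebras}, Proc. London Math. Soc. \textbf{46} (1983),
301--333.

\bibitem{Shiner} A.~Shiner, \emph{The descriptive set theory of
$C^*$-algebraic functors and the Kasparov product}, arXiv:2612.31007.

\bibitem{Voi} D.~Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras
and homotopy}, Duke Math. J. \textbf{62} (1991), 267--271.

\bibitem{Was} S.~Wassermann, \emph{On tensor products of certain group
$C^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\end{thebibliography}

\end{document}
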